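\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]

\title{\large\bf POSITIVE KNOTS, UNLINKED CROSSINGS\\[2mm]
AND THE CASSON INVARIANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.}
We give a short proof of Stoimenow's inequality $v_2\ge c/4$ for the Casson invariant of a reduced positive knot diagram with $c$ crossings. It consists of the skein relation and two counts attached to a largest set of pairwise unlinked crossings. The finiteness of the set of positive knots with a given polynomial follows, as do bounds for the unknotting number.

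By a separate argument we show that prime positive diagrams satisfy $v_2\ge(c-2)/2$, which is best possible.

\smallskip
{\em Keywords:} positive knots, Casson invariant, Gau\ss{} diagrams, crossing number, unknotting number.
\end{quote}

\tableofcontents

\section{Introduction}

The polynomial invariants of a knot are severely restricted if the knot has a diagram in which every crossing is positive. An early instance is that the Conway polynomial has non-negative coefficients. This is due to van Buskirk \cite{Bu} for closed positive braids and to Cromwell \cite{Cr} in general.

Stoimenow \cite{St1} made this quantitative for the coefficient $v_2$ of $z^2$, the Casson invariant. The central inequality of his paper states that $v_2\ge c/4$ in a reduced positive diagram with $c$ crossings. It implies that only finitely many positive knots can share any one of the usual knot polynomials. He returned to estimates of this type in \cite[\S3.4]{St2}, and the inequality has recently been applied to the $\Delta$-unknotting number by Nakamura \cite{Na}.

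The only proof known to us is the original one. It dismantles the diagram one loop at a time and estimates the loss of $v_2$ in each step by the Gau\ss{} sum formula of Polyak and Viro \cite{PV1}. The base point is chosen anew for each loop, and the crossings that become reducible have to be accounted for. The estimate is then rounded using integrality, and an exceptional case is treated separately.

Our aim is a proof that needs none of these steps. In \S\ref{s2} we recall that $2v_2$ can be read off from any way of unknotting a positive diagram by crossing changes. In \S\ref{s3} we choose a largest set $T$ of pairwise unlinked crossings and unknot the diagram without switching them. Then
\[
2v_2\ge |T|\qquad\text{and}\qquad 2v_2\ge c-|T|\,.
\]
The first inequality holds because the diagram is reduced, and the second because $T$ is largest. Their sum is the theorem.

Both tools have appeared before. Lemma \ref{mixed} is a form of a relation between $v_2$ and the cowrithe, for which see Polyak--Viro \cite{PV2} and Hass--Nowik \cite[\S4]{HN}. Unknotting around a set of unlinked crossings is Hanaki's construction for the trivializing number \cite{Ha}; see also \cite[lemma 3.7]{HM}. It rests on the same erasing of loops that is used in \cite{St1}. Our contribution is to combine them and to make the two counts. Everything that we need of them is proved below.

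In \S\ref{s4}, which is not needed for the main theorem, we obtain the optimal bound for prime diagrams. Two questions are left for \S\ref{s5}.

\medskip
{\bf Notation.}
Diagrams are oriented and lie in $S^2$. We write $c(K)$ for the crossing number of a knot $K$ and $c(D)$ for the number of crossings of a diagram $D$. By $u(D)$ we mean the least number of crossings of $D$ whose switching gives the unknot. Statements of \cite{St1} are numbered as in its arXiv version.

\section{Linked crossings and the skein relation}\label{s2}

\begin{defi}
The {\em Gau\ss{} diagram} of a knot diagram is the parametrizing circle, regarded as the boundary of a disc, together with a chord joining the two preimages of each crossing. Two crossings are {\em linked} if their chords intersect.
\end{defi}

Smoothing out a crossing $p$ in accordance with the orientation gives a diagram of two components. These cross each other exactly at the crossings linked with $p$. Hence a diagram is {\em reduced}, that is, no smoothing splits it, if and only if every crossing is linked with some other one.

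\begin{defi}
A {\em loop} at a crossing $t$ is an arc of the knot that runs from $t$ back to $t$ without meeting itself in between.
\end{defi}

A loop that passes over at all its crossings other than $t$ can be erased without changing the knot. Indeed, it bounds a disc in $S^2$ not containing the other two ends at $t$. One shrinks it above this disc to a kink, and untwists the kink.

About $v_2$ we need only that it vanishes on the unknot and satisfies
\begin{equation}\label{skein}
v_2(E_+)-v_2(E_-)=\operatorname{lk}(E_0)\,.
\end{equation}
Here the knot diagrams $E_\pm$ differ in the sign of one crossing, $E_0$ is obtained by smoothing it out, and $\operatorname{lk}$ is the linking number. This is the $z^2$ term of the Conway skein relation \cite[chapter III]{Kau}.

\begin{defi}
A {\em mixed pair} is a pair of linked crossings of opposite signs. The number of mixed pairs of a diagram $E$ is denoted by $e(E)$.
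\end{defi}

\begin{lemma}\label{mixed}
If an unknot diagram $E$ arises from a positive diagram $D$ by switching crossings, then $2v_2(D)=e(E)$.
\end{lemma}

\begin{proof}
In any knot diagram, switch a positive crossing that is linked with $x$ positive and $y$ negative crossings. Then $e$ increases by $x-y$, and by \eqref{skein} the invariant $v_2$ decreases by $(x-y)/2$. So $2v_2+e$ has the same value on $D$ and on $E$. Finally, $e(D)=0$ and $v_2(E)=0$.
\end{proof}

\section{The inequality for the Casson invariant}\label{s3}

\begin{theo}[{Stoimenow \cite[theorem 6.1]{St1}}]\label{main}
Every reduced positive knot diagram $D$ satisfies $v_2(D)\ge c(D)/4$.
\end{theo}

\begin{proof}
Let $T$ be a set of pairwise unlinked crossings of the largest possible size.

\smallskip
{\em Unknotting.}
The chords of $T$ cut the disc of the Gau\ss{} diagram into cells, and smoothing out $T$ gives one closed curve for each cell. A crossing outside $T$ is linked with exactly those members of $T$ that separate the cells containing the two ends of its chord. These two cells are distinct, since $T$ cannot be enlarged. So all the curves are simple.

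The adjacency graph of the cells is a tree. We can therefore number the curves $C_0,\dots,C_m$ so that each $C_j$ with $j>0$ is joined by a crossing of $T$ to exactly one earlier curve. In $D$, switch crossings outside $T$ so that $C_j$ passes over $C_i$ whenever $j>i$. Call the resulting diagram $E$, and let $N$ be the set of switched crossings, which are the negative crossings of $E$. In $E$ we can erase the loop $C_m$, then $C_{m-1}$, and so on down to $C_1$. Hence $E$ is an unknot diagram, and $e(E)=2v_2(D)$ by lemma \ref{mixed}.

\smallskip
{\em Counting.}
Two curves of which one lies above the other have linking number zero, so in $E$ half of their common crossings are negative. Match each negative one $q$ with a positive one $q'$ of the same two curves. Then $q$ and $q'$ are linked with the same members of $T$, and
\[
c(D)=|T|+2|N|\,.
\]

Each $t\in T$ is linked with some crossing, because $D$ is reduced. That crossing is a $q$ or a $q'$, and in either case $t$ is linked with $q\in N$. Therefore
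\begin{equation}\label{one}
2v_2(D)=e(E)\ge|T|\,.
\end{equation}

Each $q\in N$ is linked with some $t\in T$. It is also linked with a second member of $T\cup\{q'\}$, for otherwise $(T\setminus\{t\})\cup\{q,q'\}$ would be a larger set of pairwise unlinked crossings. All members of $T\cup\{q'\}$ are positive, so
\begin{equation}\label{two}
2v_2(D)=e(E)\ge2|N|\,.
\end{equation}

The sum of \eqref{one} and \eqref{two} is $4v_2(D)\ge c(D)$.
\end{proof}

\begin{exam}
The positive diagram with Gau\ss{} word $1\,2\,3\,4\,2\,1\,4\,3$ represents the trefoil. For $T=\{1,2\}$, the set $N$ consists of one of the crossings $3$ and $4$, and there are two mixed pairs. Equality holds in \eqref{one}, in \eqref{two} and in the theorem.
\end{exam}

The two inequalities for the unknotting number in \cite[theorems 6.2 and 6.3]{St1} now need no further work.

\begin{corr}
A reduced positive diagram $D$ satisfies $v_2(D)\ge u(D)$ and $5v_2(D)\ge c(D)+u(D)$.
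\end{corr}

\begin{proof}
By \eqref{two}, $v_2(D)\ge|N|\ge u(D)$. Add theorem \ref{main} to get the second claim.
\end{proof}

We also recover the main application in \cite{St1}, by the deduction given there.

\begin{corr}
Fix one of the Alexander--Conway, Jones, HOMFLY, Brandt--Lickorish--Millett--Ho and Kauffman polynomials. It takes each value on at most finitely many positive knots, and the value $1$ on no non-trivial positive knot.
\end{corr}

\begin{proof}
Each of these polynomials determines $v_2$. For the Alexander polynomial $\Delta$ (symmetric, with $\Delta(1)=1$), the Jones polynomial $V$ and the Brandt--Lickorish--Millett--Ho polynomial $Q$, one has
\[
v_2=\tfrac12\Delta''(1)=-\tfrac16V''(1)=-\tfrac16Q'(-2)
\]
by \cite[\S12]{Jo} and \cite{Kan}. The other two polynomials specialize to $V$. Untwisting reducible crossings keeps a diagram positive, so a positive knot has a diagram with at most $4v_2$ crossings. There are only finitely many such diagrams, and for $v_2=0$ only the trivial one.
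\end{proof}

\section{A sharper inequality for prime diagrams}\label{s4}

The {\em intersection graph} $G(D)$ has the crossings of $D$ as vertices and the linked pairs as edges. It is connected precisely when $D$ is {\em prime}, that is, not a connected sum of two diagrams that both have crossings.

\begin{theo}\label{prime}
Every prime positive knot diagram $D$ satisfies $2v_2(D)\ge c(D)-2$.
\end{theo}

Stoimenow proved this for diagrams that are unknotted by each of his loop moves \cite[lemma 6.3]{St1}, and also for arborescent diagrams (we quote the latter from \cite[remark 5.11]{Na}). We have not found the general case in the literature.

\begin{exam}
Take the standard projection of the twist knot with $c\ge3$ crossings and make all crossings positive. Switching one crossing of the clasp unknots it. This crossing is linked with $c-1$ others if $c$ is odd, and with $c-2$ others if $c$ is even. By lemma \ref{mixed}, $v_2=\lceil(c-2)/2\rceil$. So theorem \ref{prime} determines the least value of $v_2$ on prime positive diagrams with $c$ crossings, for every $c\ge3$.
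\end{exam}

For this theorem we do follow the induction on loops of \cite{St1}, with a finer count. We need a classical parity property of plane curves, a version of which is the double connectivity of \cite{St1}.

\begin{lemma}\label{parity}
If two unlinked crossings have a common neighbour in $G(D)$, then they have a second one.
\end{lemma}

\begin{proof}
The two chords cut the disc into three cells, so smoothing out both crossings gives three closed curves. The common neighbours are the intersection points of the two curves that belong to the outer cells. Two closed curves in general position in $S^2$ meet an even number of times.
\end{proof}

Let $D$ be a positive diagram and $L$ a loop at a crossing $t$. The crossings linked with $t$ are those at which the rest of the knot meets $L$. They form a set $X$ of even size $2h$, and we assume $h>0$. Erasing $L$ leaves a positive diagram $D'$, and $G(D')$ is obtained from $G(D)$ by deleting $X\cup\{t\}$. Let $R$ be the set of crossings of $D'$ that are linked in $D$ with some member of $X$.

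\begin{lemma}\label{drop}
$2v_2(D)-2v_2(D')\ge 2h-1+|R|$.
\end{lemma}

\begin{proof}
Switch crossings of $D'$ to get an unknot diagram $E'$. Make the same switches in $D$, and switch crossings of $X$ to put $L$ on top. This gives an unknot diagram $E$. From now on signs refer to $E$.

Order $X$ along the complementary arc of $L$. This arc alternately enters and leaves a disc bounded by $L$, always passing under $L$, so the signs in $X$ alternate. The members of $X$ linked with a given $p\in R$ are those met between the two passages through $p$. They form an interval of $X$. Its size is even, say $2m_p\ge2$, because both passages lie on the same side of $L$. Thus $t$ forms $h$ mixed pairs with members of $X$, and $p$ forms $m_p$ of them. If $x$ is the number of mixed pairs within $X$, lemma \ref{mixed} gives
\[
2v_2(D)-2v_2(D')=e(E)-e(E')=h+x+\sum_{p\in R}m_p\,.
\]
It remains to show that
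\begin{equation}\label{rest}
x+\sum_{p\in R}(m_p-1)\ge h-1\,.
\end{equation}

Call a member of $X$ {\em free} if it lies in no mixed pair within $X$. If there is no free crossing of one of the two signs, then $x\ge h$ and we are done. Otherwise let $a$ be the first free crossing, and let $b_1,\dots,b_l$ be the free crossings of the opposite sign, in order. Then $x\ge h-l$.

The crossings $a$ and $b_l$ are unlinked and have the common neighbour $t$. By lemma \ref{parity} they have a second one, $p$. It cannot lie in $X$, since it would form a mixed pair with $a$ or with $b_l$. So $p\in R$. Its interval contains $a$ and $b_l$, hence all of $b_1,\dots,b_l$. Thus $m_p\ge l$, and \eqref{rest} follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{prime}]
We show by induction on $c(D)$ that every positive diagram satisfies
\[
2v_2(D)\ge\beta(D):=\sum_F\max(|F|-2,\,0)\,,
\]
where $F$ runs over the components of $G(D)$. This is clear if $c(D)=0$. Otherwise, following the knot until a crossing is first revisited, we find a loop. If nothing crosses it, then erasing it changes neither $v_2$ nor $\beta$. So we may use the notation above.

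When $X\cup\{t\}$ is deleted, the component of $t$ falls into components $F_1,\dots,F_n$ of $G(D')$, possibly with $n=0$. The other components are unaffected. Hence
\[
\beta(D)-\beta(D')=2h-1+\sum_{i=1}^n\min(|F_i|,2)\,.
\]
By lemma \ref{drop} it suffices to show that $|F_i\cap R|\ge\min(|F_i|,2)$ for each $i$.

Since $F_i$ lay in the component of $t$, some $p\in F_i$ is linked with some $q\in X$. If $|F_i|\ge2$, let $p'\in F_i$ be a neighbour of $p$. If $p'\in R$, we are done. If not, then $p'$ and $q$ are unlinked, and by lemma \ref{parity} they have a common neighbour $p''\ne p$. As $p'\notin R$, all its neighbours lie in $F_i$. So $p''$ is a second member of $F_i\cap R$.
\end{proof}

\begin{corr}\label{knots}
A prime positive knot $K$ satisfies $v_2(K)\ge(c(K)-2)/2$, and every positive knot satisfies $v_2(K)\ge c(K)/3$.
\end{corr}

\begin{proof}
If $K$ is prime, a positive diagram of $K$ with the fewest crossings is prime, since otherwise one of its factors would represent $K$. Theorem \ref{prime} gives the first claim.

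Under connected sum $v_2$ is additive and $c(K)$ is subadditive. For the second claim we may therefore assume that $K$ is non-trivial and has a prime positive diagram. Then $v_2(K)\ge\lceil(c(K)-2)/2\rceil$, which is at least $c(K)/3$ unless $c(K)=4$. That case does not occur, because the figure eight knot has $v_2=-1$.
\end{proof}

\section{Questions on the extremal cases}\label{s5}

Nakamura \cite[conjecture 1.5]{Na} conjectures that the $\Delta$-unknotting number of a prime positive knot satisfies $u^\Delta(K)\ge\lfloor c(K)/2\rfloor$. Okada \cite{Ok} proved that $u^\Delta(K)\ge|v_2(K)|$ for every knot. So corollary \ref{knots} confirms the conjectured inequality when $c(K)$ is odd, and falls short of it by one when $c(K)$ is even. A positive answer to the following question would close the gap.

\begin{ques}
If a prime positive diagram $D$ has $c(D)=2v_2(D)+2$, does its knot always have a diagram with fewer crossings?
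\end{ques}

The proof of theorem \ref{main} uses only the mixed pairs that contain a crossing of $T$ or have the form $\{q,q'\}$.

\begin{ques}
Can the remaining mixed pairs be used to prove theorem \ref{prime} by a single count as well?
\end{ques}

\end{document}
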